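\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Zero energy solutions of the EFK equation]{Classification of Zero Energy Solutions of the Extended Fisher--Kolmogorov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the bounded solutions of $u''''-\beta u''+u^3-u=0$ on the energy level of the equilibria $\pm1$, for every $0\le\beta<\sqrt8$. The number of oscillations between consecutive zeros can be prescribed arbitrarily, and it determines the solution up to translation and sign. This covers all kinks and pulses, as well as the periodic and chaotic solutions of that level. All these solutions are nondegenerate, and we compute the Morse index of every kink and pulse. The proof rests on a factorization of $u'$ into solutions of two linear second order equations.
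\end{abstract}
\maketitle

\section{Introduction}

\noindent The equation $-u''=u-u^3$ has, up to translation, exactly one solution joining $-1$ to $1$. Its fourth order counterpart is the stationary extended Fisher--Kolmogorov equation \cite{DS}
\begin{equation}\label{EFK}
u''''-\beta u''+u^3-u=0\quad\text{in }\R,
\end{equation}
which has the first integral
\[
H=u'u'''-\tfrac12(u'')^2-\tfrac\beta2(u')^2+\tfrac14(1-u^2)^2 .
\]
A nonconstant solution with limits in $\{-1,1\}$ at both ends is a \emph{kink} if the limits differ and a \emph{pulse} otherwise. In both cases $H=0$. For $\beta\ge\sqrt8$, van den Berg \cite{vdB} proved that the second order picture survives: there is one kink up to symmetries, and there are no pulses.

For $0\le\beta<\sqrt8$ the equilibria $\pm1$ are saddle-foci. Peletier and Troy found infinite families of kinks and of chaotic solutions by shooting \cite{PT1,PT2,PT3}. Local minimizers of the action
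\[
\mathcal I(u)=\int_\R\Big(\tfrac12(u'')^2+\tfrac\beta2(u')^2+\tfrac14(1-u^2)^2\Big)dx
\]
with many transitions were constructed in \cite{KV}, and in prescribed homotopy classes in \cite{KKV}; see \cite{KKBV} for periodic and chaotic minimizers. For negative $\beta$, positive entropy was proved with computer assistance in \cite{BL,CW}.

These are existence results. The local theory \cite{Dev,Sa} gives uniqueness and stability, but it assumes transversality and concerns only widely separated transitions. To our knowledge the solutions have not been classified for any $\beta\in[0,\sqrt8)$. Even the uniqueness of the kink of least action is stated as an open problem in \cite{Sm}.

\subsection*{Main results}
A \emph{hump} of $u$ is a maximal interval on which $u\neq0$. Its \emph{letter} is the number of its points at which
\[
u'=0\quad\text{and}\quad(|u|-1)\,|u|''\le0 .
\]
Thus we count the maxima of $|u|$ above $1$, the minima below $1$, and any critical point at level $1$. An \emph{itinerary} is a sequence $(\nu_j)_{j\in\mathbb J}$, where $\mathbb J\subset\mathbb Z$ is an interval containing $0$ and $1$, $\nu_j=\infty$ if $j$ is an endpoint of $\mathbb J$, and $\nu_j\in\{0,1,2,\dots\}$ otherwise. Let $\mathcal B$ be the set of bounded solutions of \eqref{EFK} with $H=0$, $u(0)=0$ and $u'(0)>0$. We number their humps from left to right, so that hump $1$ starts at $0$.

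\begin{theorem}\label{T1}
Let $0\le\beta<\sqrt8$. Up to translation and sign, every nonconstant bounded solution of \eqref{EFK} with $H=0$ belongs to $\mathcal B$. The map sending $u$ to the sequence of its letters is a bijection from $\mathcal B$ onto the set of all itineraries.
\end{theorem}

\noindent In particular, periodic solutions correspond to periodic itineraries. The bound $\sqrt8$ is sharp by \cite{vdB}. Next let $L=\partial^4-\beta\partial^2+3u^2-1$.

\begin{theorem}\label{T2}
Let $0\le\beta<\sqrt8$ and $u\in\mathcal B$.
\begin{itemize}
\item[(i)] Every bounded solution of $L\phi=0$ tangent to the level $H=0$ is a multiple of $u'$. If $u$ is periodic, it is hyperbolic within this level.
\item[(ii)] If $u$ is a kink or a pulse, the kernel of $L$ in $L^2(\R)$ is spanned by $u'$. The number of negative eigenvalues of $L$ equals the number of bounded humps with an even letter.
\end{itemize}
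\end{theorem}

\noindent The simulations in \cite{CW} suggested a bifurcation of zero energy periodic orbits near $\beta=2.3$. Theorem \ref{T2} rules it out.

\begin{corollary}\label{C1}
Let $0\le\beta<\sqrt8$. For every finite, possibly empty, word of nonnegative integers there is, up to translation, exactly one kink or pulse with $u(-\infty)=-1$ whose bounded humps carry these letters. It is a transverse connection within $H=0$, and it depends smoothly on $\beta\in[0,\sqrt8)$. It is even or odd about some point if and only if the word is a palindrome.
\end{corollary}

\noindent A kink of least action has a single zero (see \cite{PTV} and \cite[Section 2]{BH}), so the empty word answers the question in \cite{Sm}. The homotopy classes of \cite{KKV} are labelled by the even numbers of crossings of $\pm1$ between transitions. For these data we obtain uniqueness.

\begin{corollary}\label{C2}
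Let $0\le\beta<\sqrt8$. A kink or pulse is a local minimizer of $\mathcal I$ under $H^2$ perturbations if and only if all its finite letters are odd. For every finite list of positive even integers there is, up to translation and sign, exactly one such minimizer for which $|u|$ crosses $1$ the prescribed number of times in each bounded hump.
\end{corollary}

\noindent Several techniques used below are known. Using an invariance to match one component of two solutions, and then following the signs of the other components, is the method of \cite{Dal,CS} for polyharmonic Lane--Emden problems. Invariant cones and increasing quadratic forms are standard in hyperbolic dynamics \cite{Mo,Wo}, and the existence proof stretches paths as in \cite{PZ}. The new ingredients are the factorization of Lemma \ref{Lfac} and the cones it provides.

\section{The shape of zero energy solutions}

\noindent Replacing $u(x)$ by $u(2^{1/4}x)$, we write the equation as
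\begin{equation}\label{eq}
u''''-4bu''=2u(1-u^2),\qquad b=\beta/\sqrt8\in[0,1).
\end{equation}
We set $\eps=1-b$ and
\begin{gather*}
p=u',\qquad v=u'',\qquad g=1-u^2,\qquad w=u-b,\\
m=\tfrac12(v-g),\qquad n=\tfrac12(v+g),\qquad t=\tfrac12u'''-bp .
\end{gather*}
The condition $H=0$ becomes
\begin{equation}\label{H}
2pu'''=v^2-g^2+4bp^2,\qquad\text{that is,}\qquad pt=mn .
\end{equation}
From now on a \emph{solution} is a nonconstant solution of \eqref{eq} and \eqref{H}. We freely use the symmetries $u\mapsto-u$ and $x\mapsto-x$. By interpolation, a bound on $u$ gives bounds on its derivatives. Hence uniformly bounded solutions on intervals exhausting $\R$ have subsequences converging in $C^4_{\rm loc}$, possibly to $\pm1$.

\begin{lemma}\label{Lfac}
For every solution there are nontrivial functions $\psi,\chi$, unique up to $(\psi,\chi)\mapsto(\lambda\psi,\chi/\lambda)$, such that
\begin{equation}\label{fac}
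\begin{gathered}
\psi''=(b+u)\psi,\qquad\chi''=(b-u)\chi,\\
p=\psi\chi,\qquad m=\psi'\chi,\qquad n=\psi\chi',\qquad t=\psi'\chi' .
\end{gathered}
\end{equation}
Moreover, $u$ has infinitely many critical points on its maximal forward interval of existence.
\end{lemma}

\begin{proof}
Put $Z=\left(\begin{smallmatrix}p&n\\m&t\end{smallmatrix}\right)$ and $B_\pm=\left(\begin{smallmatrix}0&1\\b\pm u&0\end{smallmatrix}\right)$. Equation \eqref{eq} gives $Z'=B_+Z+ZB_-^T$. By \eqref{H} we have $\det Z=0$, and $Z\ne0$ since $u$ is nonconstant. So $Z=(\psi,\psi')^T(\chi,\chi')$ at one point. Solving the two linear equations with these data gives \eqref{fac} everywhere.

Suppose that $u$ is eventually monotone, with limit $\ell\in[0,\infty]$, say. Then $v''\le4bv+C$, so $u$ is bounded on bounded forward intervals and exists for all large $x$. If $\ell$ is finite, then $\ell=1$ by \eqref{H}. In any case $\ell>b$, so $\chi$ oscillates. Since $\psi$ eventually has one sign, this contradicts the monotonicity of $u$.
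\end{proof}

We shall often use the identities $g=\psi\chi'-\psi'\chi$ and $v=2n-g$. The change $u\mapsto-u$ exchanges $\psi$ and $\chi$, up to a sign. On an interval where $u\ge0$, the function $\psi\psi'$ is strictly increasing.

At a critical point $v=\pm g$, and $v=g$ exactly when $\chi=0$. Therefore \emph{the letter of a positive hump is the number of zeros of $\chi$ in it}. Finally, with $V(u)=\frac13(u-1)^2(u+2)$ and $F=\frac12p^2+V(u)$, we have
\begin{equation}\label{id}
F'=2\psi\psi'\chi^2,\qquad\big(n+\tfrac12w^2\big)'=t .
\end{equation}

The bound $\sqrt2$ in the next lemma is due to Peletier and Troy, see \cite{PT3}.

\begin{lemma}\label{Lbd}
A bounded solution on $\R$ satisfies $|u|<\sqrt2$, and $pt<0$ at its zeros. If $u\ge0$ on $[x_0,\infty)$, then $u\to1$ at $+\infty$ and $\psi\psi'<0$ on $[x_0,\infty)$. In particular, $u$ changes sign.
\end{lemma}

\begin{proof}
Let $M=\sup|u|$ and $\Lambda=\sup|v|$. Each supremum is attained by some limit of translates of $u$. Where $|v|=\Lambda$ we have $u'''=0$, and hence $\Lambda\le|g|$ by \eqref{H}. Thus $\Lambda\le\max\{1,M^2-1\}$.

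Suppose $M\ge\sqrt2$. At a point where, say, $u=M$, the value $v=1-M^2$ is a minimum of $v$, whereas $v''=4bv+2ug<0$. So $M<\sqrt2$ and $\Lambda\le1$. If $v(x_0)=1$, then $v'(x_0)=0$ and $u(x_0)=0$. By convexity $u$ is positive on one side of $x_0$, and $v''>0$ there, which contradicts $v\le1$. Thus $|v|<1$, and $4pt=v^2-1<0$ at every zero of $u$.

If $u\ge0$ on $[x_0,\infty)$, then $F$ is eventually monotone by \eqref{id}. Any limit of translates at $+\infty$ is nonnegative and has constant $F$, so it equals $1$, again by \eqref{id}. Hence $u\to1$ and $F\to0$. As $F\ge0$, it cannot be eventually increasing, so $\psi\psi'<0$. Likewise $\psi\psi'>0$ on any left half-line where $u\ge0$. Therefore $u$ cannot have one sign on $\R$.
\end{proof}

\subsection{Gates and damped intervals}
A \emph{gate} is a point where $\chi'=0$ and $b<u<1$. At a gate $t=0$ and $v=-g$, so the solution is determined by the \emph{state}
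\[
z=(p,u)\in S:=\R\times(b,1).
\]
Let $u_z$ be the solution with state $z$ at $x=0$. We normalize $\chi(0)=1$, so that $\psi(0)=p$ and $\psi'(0)=-g<0$. The same initial conditions define $u_z$ for $z\in\partial S\setminus\{(0,1)\}$.

An interval $[0,c]$ is \emph{damped} for $u_z$, $z\in S$, if $\psi\ge0\ge\psi'$ on it. We introduce
\begin{align*}
J_1&=2u\chi'^2+(w^2+1-b^2-2n)\chi^2,\\
J_2&=\big[(3u^2-1)\chi'^2+2u^2w\chi^2\big]+2b\big[u\chi'^2+(uw+n)\chi^2\big].
\end{align*}
The following is our main estimate.

\begin{lemma}\label{Lkey}
On a damped interval $[0,c]$,
\[
b<\min\{u(0),1-\eps^2/4\}\le u\le\sqrt2,\qquad J_1>0,\qquad J_2>0 .
\]
If $\chi'$ has a zero in $(0,c]$, then $1-\eps^2/4<u<1+\eps^2/5$ from the first zero of $\chi$ up to $c$.
\end{lemma}

\begin{proof}
Let $x_1$ and $x_2$ be the first zeros of $\chi$ and $\chi'$ in $(0,c]$. If one of them does not exist, we take it to be $c$.

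\emph{Step 1. The interval $[0,x_2]$.} On $[0,x_1]$ the function $u$ increases, so $w>0$ and $\chi'<0$ on $(0,x_1]$. If $x_1<x_2$, then $\chi,\chi'\le0$ on $[x_1,x_2]$. There $u$ decreases and $g\le0$, that is, $u\ge1$. On $[0,x_2]$ we have $t\ge0$, and \eqref{id} gives
\begin{equation}\label{nb}
-w^2/2\le n\le0 .
\end{equation}
On $[0,x_1]$ it follows that $u^2-1=m-n\le u^2/2$. Hence $u(0)\le u\le\sqrt2$ on $[0,x_2]$.

By \eqref{nb}, $J_1$ and the second bracket of $J_2$ are positive. So is the first bracket if $3u^2\ge1$. Consider a point $x$ where $3u^2<1$, and evaluate $u,w,g$ at $x$. On $[0,x]$ the solution increases and its second derivative is at most $-g$. Thus $gx^2/2\le w$, and
\[
x\sqrt w\le\eta:=u\sqrt{2/g}<1 .
\]
By Sturm comparison and the inequality $\sin\eta<\eta$,
\[
\Big(\frac{\chi'}{\chi}\Big)^2\le w\tan^2\eta<\frac{w\eta^2}{1-\eta^2}=\frac{2u^2w}{1-3u^2}.
\]
So the first bracket is positive here too. This completes the proof unless $\chi'(x_2)=0$, which we now assume.

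\emph{Step 2. The overshoot $d=u(x_1)-1$ is less than $\eps^2/5$.} Let $x_*<x_1$ be the point where $u=1$, and let $R=-\psi'/\psi\ge0$. On $[x_*,x_2)$ we have $R'\le R^2-1$, hence $R(x)\ge\tanh(x_2-x)$. Since $w\le\sqrt2$, Sturm comparison gives $x_2-x_1\ge2^{-1/4}\pi/2>1.3$. Thus $R>0.85$ on $[x_*,x_1]$.

On this interval \eqref{nb} gives $v\ge-(1+b^2-2bu)\ge-\eps^2$. Therefore $u(x_1-y)-1\ge d-\eps^2y^2/2$ for $0\le y\le\sqrt{2d}/\eps$. If $d\ge\eps^2/5$, then
\[
\int_{x_*}^{x_1}(u^2-1)\,dx\ge\frac43\,\frac{d\sqrt{2d}}{\eps}>0.84\,d .
\]
Now $t=R(Rp+u^2-1)$ and $n(x_1)=-d(2+d)$. By \eqref{id} and \eqref{nb},
\[
\tfrac12(\eps+d)^2-d(2+d)\ge\int_{x_*}^{x_1}t\,dx\ge0.85\,(0.85+0.84)\,d>1.4\,d .
\]
This means $\eps^2>d(6.8-2\eps+d)$. But $6.8-2\eps+\eps^2/5\ge5$ for $0<\eps\le1$, a contradiction.

\emph{Step 3. The interval $[x_1,c]$.} By \eqref{id},
\[
F\le V(1+d)<\eps^4/20<V(1-\eps^2/4).
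\]
Hence $1-\eps^2/4<u\le1+d$. In particular $u>3/4$, $w>3\eps/4$ and $p^2<\eps/10$. Since $n\chi^2=p\chi\chi'$, both $J_1$ and the second bracket of $J_2$ are quadratic forms in $(\chi,\chi')$. They are positive definite, because $p^2<2u(1-b^2)$ and $p^2<4u^2w$. The first bracket is positive because $3u^2>1$.
\end{proof}

\begin{remark}\label{Rem}
If $u_z\ge0$ on $[0,c]$ and $\psi\psi'(c)\le0$, then $[0,c]$ is damped, because $\psi\psi'$ increases. Consider two gates in the same positive hump. Every point between them lies in a damped interval starting at the first gate or, after reflection, at the second. Reflection does not change $J_1$ and $J_2$. Hence $b<u\le\sqrt2$ and $J_1,J_2>0$ between the two gates.
\end{remark}

\begin{lemma}\label{Lret}
Let $[0,c]$ be damped, with $\psi'(c)=0$ and $\chi(c)<0\le\chi'(c)$. Then $\chi$ has a zero after $c$, and $u>b$ up to the first such zero.
\end{lemma}

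\begin{proof}
The zeros of $\chi$ and $\chi'$ interlace on $[0,c]$. Let now $x_2>0$ be the last zero of $\chi'$ in $[0,c]$, and let $x_1$ be the preceding zero of $\chi$. Set $P=-p(x_2)>0$ and
\[
a=\sqrt{1+b},\qquad\Omega=\sqrt{\eps+\eps^2/5},\qquad\omega=\sqrt{\eps-\eps^2/2},
\]
\[
G(\kappa)=\int_0^{\pi/2\kappa}\cosh(ay)\cos(\kappa y)\,dy=\frac{\kappa}{a^2+\kappa^2}\cosh\frac{a\pi}{2\kappa}.
\]
On $[x_1,x_2]$ we have $1\le u<1+\eps^2/5$. Comparison in the two equations of \eqref{fac} gives $|p(x_2-y)|\ge P\cosh(ay)\cos(\Omega y)$ for $0\le y\le\pi/2\Omega$, and $x_2-x_1\ge\pi/2\Omega$. Integrating, we get $PG(\Omega)<\eps^2/5$.

Let $[x_2,\bar x]$ be the maximal interval on which $\chi\le0$ and $u\ge1-\eps^2/2$. There $\psi>0$ and $u$ decreases. Up to $c$ the function $\psi$ decreases. Beyond $c$ we have $u\le1$, because $g(c)=\psi\chi'(c)\ge0$. Comparison now gives $\bar x-x_2\le\pi/2\omega$ and $|p(x_2+y)|\le P\cosh(ay)\cos(\omega y)$. Hence $1-u(\bar x)\le PG(\omega)$.

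Since $\omega\Omega\le a^2$, we have $\omega/(a^2+\omega^2)\le\Omega/(a^2+\Omega^2)$. By convexity, $(1-\eps/2)^{-1/2}\le1+(\sqrt2-1)\eps$ and $(1+\eps/5)^{-1/2}\ge1-\eps/10$. Thus
\[
a\Big(\frac1\omega-\frac1\Omega\Big)\le0.52\sqrt{\eps(2-\eps)}\le0.52,
\qquad\frac{G(\omega)}{G(\Omega)}\le e^{0.26\pi}<\frac52 .
\]
It follows that $u(\bar x)>1-\eps^2/2>b$, and so $\chi(\bar x)=0$.
\end{proof}

\begin{lemma}\label{Lshape}
Let $(x_0,x_1)$, with $x_0$ finite, be a positive hump of a bounded solution. The first zero $\xi>x_0$ of $t$ lies in the hump and is a gate. On $[x_0,\xi]$ we have $u<1$ and $\chi\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lbd} we may assume that $\psi,\chi>0$ and $\psi'<0<\chi'$ at $x_0$. Either $x_1$ is finite and $t(x_1)>0$, or $u\to1$ and $\chi$ oscillates. So $\xi<x_1$. Clearly $\chi>0$ on $[x_0,\xi]$. On $[x_0,\xi)$ we have $g>0$ as long as $\psi\ge0$, and afterwards $u$ decreases. Thus $u<1$ there.

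Suppose first that $\psi'(\xi)<0$. Then $\chi'(\xi)=0$ and $g(\xi)>0$, and $\chi''(\xi)\le0$ gives $u(\xi)\ge b$. If $u(\xi)=b$, then $-p\chi=\chi'''\ge0$ at $\xi$, so $\psi(\xi)\le0$. The inequalities $\psi,\psi'<0$, $u<b$ and $\chi,\chi'>0$ then persist on $(\xi,x_1)$. This contradicts both alternatives at $x_1$. Hence $\xi$ is a gate.

Suppose now that $\psi'(\xi)=0$. Then $p>0$ on $[x_0,\xi]$, and $x_1$ is finite by Lemma \ref{Lbd}. Let $\xi'$ be the last zero of $t$ in the hump. If $\psi'(\xi')=0$, then $p(\xi')<0$ by reflection, while $\xi'=\xi$ since $\psi\psi'$ has only one zero. This is impossible, so $\xi'>\xi$ is a gate by the first case. The solution $u(\xi'-x)$ satisfies the hypotheses of Lemma \ref{Lret} with $c=\xi'-\xi$. But after $c$ it falls to $0$ without a critical point, a contradiction.
\end{proof}

\section{The maps between gates}

\noindent We use one map for each letter and one for the change of sign. Each is defined where a certain function $h$ takes values in $(b,1)$. In this section $u=u_z$. The times $\tau$ below are finite by Lemma \ref{Lfac}.

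For $\nu\ge1$, let $\tau$ be the first $x>0$ at which either $u=b$ or $\chi'$ has its $\nu$-th positive zero. Put
\[
h_\nu(z)=\begin{cases}u(\tau)&\text{if }(-1)^\nu\psi'(\tau)<0,\\1&\text{otherwise.}\end{cases}
\]
If $u(\tau)>b$, then $g(\tau)=-\psi'\chi(\tau)$ shows that $h_\nu=\min\{u(\tau),1\}$. So $\tau$ is a gate precisely when $z\in S_\nu:=\{b<h_\nu<1\}$. On this set we let $T_\nu z=(p(\tau),u(\tau))$. We let $T_0$ be the identity on $S_0=S$.

For the change of sign, let instead $(0,\tau)$ be the maximal interval on which $\psi'<0$, $\chi'<0$ and $|u|<1$. There $g>0$, so $\chi\le0$ forces $\psi<0$. Thus $u$ first increases ($\psi>0$), then decreases, and then increases again ($\chi<0$); some of these stages may be absent. There are three cases.
\begin{itemize}
\item[(a)] $u(\tau)=1$. By \eqref{H}, the zero of $u-1$ is simple or triple. Put $h_*=b$.
\item[(b)] $u(\tau)<1$ and $\chi'(\tau)<0$. The value $-1$ could only be reached in the second stage, and then $g\ge\psi\chi'>0$ at $\tau$, which is absurd. So $\psi'(\tau)=0$ and $\psi(\tau)<0$. From $\psi''(\tau)\ge0$ we get $-1<u(\tau)\le-b$. Put $h_*=-u(\tau)$.
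\item[(c)] $u(\tau)<1$ and $\chi'(\tau)=0$. Then $\chi(\tau)>0$, either because $-\psi'\chi=g>0$ or because $u(\tau)=-1$ is reached in the second stage. Since $\int_0^\tau w\chi=0$, we get $u(\tau)<b$ and $p(\tau)<0$. Put $h_*=1$.
\end{itemize}
For $z\in S_*:=\{b<h_*<1\}$ the point $\tau$ is a gate of $-u$, with state $T_*z=-(p(\tau),u(\tau))$. We then call $[0,\tau]$ a \emph{passage}, and the open interval where $p<0$ its \emph{core}. A passage contains exactly one zero of $u$. It contributes nothing to the letters, because in it $\chi$ can vanish only where $u<0$, and $\psi$ only where $u>0$.

\begin{lemma}\label{Lcont}
\emph{(i)} The function $h_\nu$ is continuous on $S\cup\{(p,1):p>0\}$. If $u_z(\tau)=b$ and $h_\nu(z)=1$, then $h_\nu=1$ near $z$.

\emph{(ii)} The function $h_*$ is continuous on $S$. Let $z_i\in S_*$ converge to $z\in S$. If $h_*(z)=1$, then $u_z(\tau)=-1$ and $T_*z_i\to(-u_z'(\tau),1)$. If $h_*(z)=b$, the first components of $T_*z_i$ have nonpositive upper limit.
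\end{lemma}

\begin{proof}
In both parts $\tau$ is lower semicontinuous in $z$.

(i) If $u(\tau)>b$, then $\tau$ is a simple zero of $\chi'$ and continuity is clear. Let $u(\tau)=b$. Then $\psi\psi'(\tau)>0$, by Lemma \ref{Lkey} if $z\in S$, and because $\psi'(0)=0$ otherwise. Fix $x<\tau$ close to $\tau$. For $\tilde z$ near $z$ we have $\tilde\tau>x$ and $\tilde\psi\tilde\psi'>0$ on $[x,\tilde\tau]$, so $\tilde\psi'(\tilde\tau)$ has the sign of $\psi'(\tau)$. This settles the case $h_\nu(z)=1$.

If $h_\nu(z)=b$, then either $h_\nu(\tilde z)=b$ or $\tilde\tau$ is a gate. In the latter case $[x,\tilde\tau]$ is damped after reflection, so $\min\{h_\nu(\tilde z),1-\eps^2/4\}\le\tilde u(x)$. The right-hand side is as close to $b$ as we wish.

(ii) In cases (a) and (c), and in case (b) with $u(\tau)<-b$, one of the inequalities defining $\tau$ is strictly reversed just after $\tau$. So $\tau$ is continuous at $z$. Nearby points fall in the same case, except that a point of type (c) with $u(\tau)=-1$ may be a limit of points of type (b). The assertions follow in these cases.

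There remains case (b) with $u(\tau)=-b$. Here $p\psi=\psi'''\le0$ at $\tau$, so $p(\tau)\ge0$ and $\chi(\tau)\le0$. Let $z_i\to z$. If $\tau_i\to\tau$, the assertions are clear. If $\liminf\tau_i>\tau$, then $\chi_i$ vanishes before $\tau+o(1)$ and $u_i$ increases from then on. So case (c) does not occur, $p_i(\tau_i)>0$ and $u_i(\tau_i)\ge-b-o(1)$, as required.
\end{proof}

By a \emph{variation} we mean a solution $\phi$ of the linearization of \eqref{eq} which satisfies the linearization of \eqref{H},
\begin{equation}\label{dH}
p\phi'''+u'''\phi'-v\phi''-4bp\phi'-2ug\phi=0 .
\end{equation}
Variations are taken modulo $u'$, and form a space of dimension two. The solutions $u$ and $-u$ have the same variations.

\begin{lemma}\label{Lmon}
For $\nu\ge1$, the maps $T_\nu$ and $T_*$ are smooth and injective, and they preserve the measure $2w\,dp\,du$. All entries of the matrices $(-1)^\nu DT_\nu$ and $-DT_*$ are positive.
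\end{lemma}

\begin{proof}
The gates form a surface transversal to the flow, since $t'=wg\ne0$ there. So the maps are smooth, and reflecting the orbit gives their inverses. The flow preserves the form $du\wedge d(4bp-u''')+dp\wedge dv$, which equals $2w\,dp\wedge du$ on this surface. The maps preserve it too, being Poincar\'e maps within an energy level.

\emph{Step 1. The maps $T_\nu$.} Where $u>b$, write
\[
(\chi,\chi')=\rho(\sin\theta,\cos\theta),\qquad(X,Y)=\rho(\psi,\psi'),\qquad\rho>0 .
\]
Then $\theta'=D:=\cos^2\theta+w\sin^2\theta>0$ and $u^2=1-X\cos\theta+Y\sin\theta$. With $\theta$ as independent variable, \eqref{fac} becomes the planar system
\begin{align*}
X_\theta&=f_1:=\big(Y+(1-w)X\sin\theta\cos\theta\big)/D,\\
Y_\theta&=f_2:=\big((b+u)X+(1-w)Y\sin\theta\cos\theta\big)/D .
\end{align*}
We differentiate, taking into account that $u$ depends on $(X,Y)$. Since $v=X\cos\theta+Y\sin\theta$ and $n=X\cos\theta$, we find
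\begin{align*}
2uD^2\,\partial_Yf_1&=2uD-v\sin^2\theta=J_1/\rho^2,\\
2uD^2\,\partial_Xf_2&=2u(b+u)D-g\cos^2\theta+2bn\sin^2\theta=J_2/\rho^2 .
\end{align*}
Both are positive by Remark \ref{Rem}. Hence the fundamental matrix of the linearized system has positive entries. At $\theta=\pi/2+\nu\pi$ we have $(X,Y)=(-1)^\nu(p,u^2-1)$, which proves the claim for $T_\nu$.

\emph{Step 2. The ends of a passage.} Put $r=\psi'/\psi$ and $s=\chi'/\chi$. Let $x$ be a point where $u>b$ and $\chi\ne0$. Choose the representative of a variation for which $\delta\theta=0$ at $x$. Since $n=sp$, it satisfies $\phi''=2u\phi+2s\phi'$ at $x$. With its values at $x$, set
\begin{equation}\label{ag}
\alpha=\phi'=\delta p=\sin\theta\,\delta X,\qquad\gamma=2u\phi+s\alpha=\delta m=\sin\theta\,\delta Y .
\end{equation}
Let $\mathcal K(x)$ be the cone of variations with $\alpha,\gamma\ge0$. Where $u<-b$ and $\psi\neq0$ we make the same definitions for $-u$. This replaces $u$ by $|u|$ and $s$ by $r$.

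At $0$ and $\tau$ the cone is the quadrant $\phi',\phi\ge0$. So we must show that $\mathcal K(0)\setminus\{0\}$ lies in the interior of $\mathcal K(\tau)$.

Let $(y_-,y_+)$ be the core. If $y_->0$, then $[0,y_-]$ is damped. If $y_+<\tau$, then $[y_+,\tau]$ is damped for $-u$ after reflection. By Lemma \ref{Lkey} and the computation in Step 1,
\[
\mathcal K(0)\subset\mathcal K(y_-),\qquad\mathcal K(y_+)\subset\mathcal K(\tau).
\]

\emph{Step 3. The core.} Here $s<0<r$, $r+s=v/p$, $s-r=g/p$, and
\[
r'=b+u-r^2,\qquad s'=b-u-s^2 .
\]
The Wronskian $N=p\phi'-v\phi$ does not depend on the representative. The values of $N$ and $N'=p\phi''-u'''\phi$ at one point of the core determine the variation. By \eqref{dH}, $N''=2(v\phi''-u'''\phi')+4bN$. Since $p(v\phi''-u'''\phi')=vN'-u'''N$, we obtain
\[
N''=2(r+s)N'-4rsN .
\]
Let $k=\max\{u-b,0\}$ where $v\le0$, and $k=\max\{-u-b,0\}$ where $v>0$. Set
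\[
q=k-rs>0,\qquad\mu=\frac{r+s}{2q},\qquad E=N+\mu N' .
\]
The function $\mu$ is continuous and piecewise smooth, because $r+s=0$ wherever $k$ jumps. The pair $(E,N')$ solves a linear system. The coefficient of $E$ in $N''$ is $-4rs>0$. The coefficient of $N'$ in $E'$ is $\Gamma=1+\mu'+2\mu(r+s)+4rs\mu^2$, and the equations for $r,s$ give
\[
2q^2\Gamma=2k(b+k)+(b+k)(r^2+s^2)+u(s^2-r^2)-k'(r+s).
\]
Here $k'(r+s)=v\,dk/du\le0$. The term $u(s^2-r^2)=ugv/p^2$ is negative only if $uv<0$, and then $b+k\ge|u|$. Hence $\Gamma\ge0$. Near both ends of the core $k=|u|-b>0$, so $\Gamma>0$ there.

Thus the cones $\mathcal C(x)=\{E/p\ge0,\ N'/p\ge0\}$ increase with $x$. Moreover, $\mathcal C(x)\setminus\{0\}$ lies in the interior of $\mathcal C(y)$ if $x<y$ and $x$ is close to $y_-$.

\emph{Step 4. Matching the cones.} Near $y_-$, \eqref{ag} and $u'''=2p(b+rs)$ give
\begin{equation}\label{match}
\frac{N'}{2pq}=\phi+\frac sq\,\alpha,\qquad\frac Ep=\frac{k+s^2}{q}\,\alpha .
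\end{equation}
As $x\downarrow y_-$, either $s\to0$ or $r\to\infty$, so $s/q\to0$. If $\alpha,\gamma>0$ at $y_-$, then $\phi>0$ there, because $s\le0$. By \eqref{match} the variation lies in $\mathcal C(x)$ for $x$ near $y_-$, and hence for every $x$ in the core. Taking closures, we get $\mathcal K(y_-)\subset\mathcal C(x)$.

Near $y_+$, \eqref{match} holds with $r$ in place of $s$, and $r/q\to0$. A variation in $\mathcal C(x)$ therefore has $\alpha,\phi\ge0$ at $y_+$, and $\gamma=2|u|\phi+r\alpha\ge0$. So $\mathcal C(x)\subset\mathcal K(y_+)$. Together with Steps 2 and 3, this proves the claim for $T_*$.
\end{proof}

\begin{remark}\label{Rmon}
Order $S$ componentwise. The functions $(-1)^\nu h_\nu$ and $-h_*$ are continuous, and their partial derivatives are positive wherever $b<h<1$. Hence they are nondecreasing on all of $S$. In particular, if two ordered points belong to $S_\nu$, or to $S_*$, so does the rectangle they span.
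\end{remark}

\section{Proof of Theorem \ref{T1}}

\noindent By Lemma \ref{Lbd}, a bounded solution has zeros, all simple, and $|u|\to1$ on an unbounded hump. Hence it belongs to $\mathcal B$ up to translation and sign, and its letters form an itinerary.

\subsection{Existence}
A \emph{crossing} is a continuous curve $z(\lambda)=(p(\lambda),u(\lambda))$ in $S$, $0<\lambda<1$, such that
\[
u\to b,\ \ \limsup p\le0\ \ \text{as }\lambda\to0,\qquad z\to\bar z=(\bar p,1)\ \ \text{as }\lambda\to1 .
\]
It is \emph{incoming} if $u_{\bar z}'>0$ on $[x_0,0]$ for some zero $x_0<0$ of $u_{\bar z}$. It is \emph{outgoing} if $\bar p>0$, or if $\bar p<0$ and $u_{\bar z}>b$ from $0$ up to a positive zero of $\chi$. We claim that, up to reparametrization:
\begin{itemize}
\item[(A)] every incoming crossing has a subarc in $S_\nu$ whose image under $T_\nu$ is an outgoing crossing;
\item[(B)] every outgoing crossing has a subarc in $S_*$ whose image under $T_*$ is an incoming crossing.
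\end{itemize}
Statement (A) is trivial for $\nu=0$, so let $\nu\ge1$.

\medskip\noindent\emph{Step 1. The end $\lambda=0$.} For $z=(0,b)$ and small $x>0$ we have $u<b$, $\chi,\chi'>0$ and $\psi'<0$. Hence, for $z\in S$ near $(0,b)$,
\[
h_*=1,\qquad h_\nu=b\ \text{ for even }\nu,\qquad h_\nu=1\ \text{ for odd }\nu .
\]
By Remark \ref{Rmon}, the same holds at all points below such a $z$. In particular it holds at $z(\lambda)$ for small $\lambda$.

\medskip\noindent\emph{Step 2. Proof of (A).} For $\bar z$ we have $\psi'>0$ on $(0,\tau]$. If $\nu$ is even, it follows that $h_\nu=1$ near $\bar z$. If $\nu$ is odd, then $h_\nu(\bar z)=b$. Otherwise $\tau$ would be a gate, and Lemma \ref{Lret} would apply to $u_{\bar z}(\tau-x)$ with $c=\tau$. This is impossible for an incoming crossing.

In both cases there is an open subarc in $S_\nu$ along which $h_\nu$ tends to $b$ at one end and to $1$ at the other. The second end is a point $z\in S$.

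Near the first end, the images have $p\le0$. Indeed, if $p(\tau)>0$, then $\psi\psi'\chi^2=-pg<0$ at $\tau$. So $[0,\tau]$ is damped, and $u(\tau)>1-\eps^2/4$ by Lemma \ref{Lkey}.

At the second end, Lemma \ref{Lcont}(i) gives $u_z>b$ on $[0,\tau]$. Thus $u_z(\tau)=1$ and $\psi'(\tau)=0$, and the images converge to $(p(\tau),1)$ with $p(\tau)\ne0$. If $p(\tau)<0$, Lemma \ref{Lret} applies with $c=\tau$. So the image is outgoing.

\medskip\noindent\emph{Step 3. Proof of (B).} Let $\lambda$ be close to $1$. If $\bar p>0$, the solution reaches $1$ after a short time. If $\bar p<0$, it stays above $b$ until its third stage begins. In either event case (a) occurs, and $h_*=b$. By Step 1 there is a subarc in $S_*$ with both ends in $S$, at which $h_*$ equals $b$ and $1$. Its image is an incoming crossing, by Lemma \ref{Lcont}(ii) and the description of case (c).

\medskip\noindent\emph{Step 4. Passage to the limit.} The segment from $(0,b)$ to $(1,1)$ is an outgoing crossing. Applying (B) and (A) alternately, we realize any finite word as the letters of consecutive humps of a solution. On these humps $|u|\le\sqrt2$, by Remark \ref{Rem}.

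Given an itinerary and $l\ge1$, take the word indexed by $|j|\le l$ which equals $\nu_j$ at the interior points of $\mathbb J$, and $l$ elsewhere. Let $u_l$ realize it, with hump $1$ positive and starting at $0$. Each hump contains a zero of $\psi$ or $\chi$, and the zeros of each of these functions are uniformly separated. So the unions of the humps exhaust $\R$, and a subsequence of $u_l$ converges to some $u\in\mathcal B$.

The zeros of $u$, $\psi$ and $\chi$ are simple. Hence a bounded hump of $u$ has the same letter as the corresponding hump of $u_l$ for large $l$. For an unbounded hump of $u$, the corresponding letters tend to infinity. Therefore $u$ has the given itinerary.

\subsection{Uniqueness}\label{Suniq}
Let $u\in\mathcal B$. In each hump we mark the first and the last gate, which are given by Lemma \ref{Lshape} and its reflection. In negative humps we use $-u$. A hump unbounded to the right is damped from its first gate on, by Lemma \ref{Lbd}. Every second zero of $\chi'$ after that gate is again a gate, and we mark all of these. We treat a hump unbounded to the left in the same way.

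The states at the marked gates form a sequence $(z_j)_{j\in\mathbb Z}$, where $z_0$ belongs to the first gate of hump $1$. By Lemma \ref{Lshape} and Remark \ref{Rem},
\begin{equation}\label{seq}
z_{j+1}=\Phi_jz_j,\qquad\Phi_j\in\{T_*,T_1,T_2,\dots\},
\end{equation}
and the maps $\Phi_j$ depend only on the itinerary.

The set $\mathcal B$ is compact in $C^4_{\rm loc}$ by Lemma \ref{Lbd}, and gates are simple zeros of $t$. Hence the initial states of all passages of bounded solutions form a compact set $K\subset S_*$.

For two states $z=(p,u)$ and $\tilde z=(\tilde p,\tilde u)$, put
\[
A(z,\tilde z)=(\tilde p-p)\big((\tilde u-b)^2-(u-b)^2\big).
\]
The states are ordered exactly when $A\ge0$, and then $A$ is the measure of the rectangle they span. Let $\Phi$ be one of the maps in \eqref{seq}, and let $z\ne\tilde z$ be ordered points of its domain. By Remark \ref{Rmon}, the whole rectangle lies in the domain. By Lemma \ref{Lmon}, its image has the same measure and lies in the nondegenerate rectangle spanned by the ordered points $\Phi z$ and $\Phi\tilde z$. The image is compact and misses the other two corners. Therefore
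\begin{equation}\label{area}
A(\Phi z,\Phi\tilde z)>A(z,\tilde z).
\end{equation}

Suppose that $u\neq\tilde u$ in $\mathcal B$ have the same itinerary. Then $z_j\ne\tilde z_j$ for all $j$. Put $A_j=A(z_j,\tilde z_j)$. The reflection $x\mapsto-x$ reverses both sequences and changes the sign of $A$, so we may assume $A_0\ge0$. By \eqref{area}, the bounded sequence $(A_j)_{j\ge0}$ increases to a limit $A_\infty>0$.

If there is a last hump, then $z_j$ and $\tilde z_j$ tend to $(0,1)$, a contradiction. Otherwise $\Phi_j=T_*$ for infinitely many $j>0$. Passing to a subsequence, we find $z,\tilde z\in K$ with
\[
A(z,\tilde z)=A(T_*z,T_*\tilde z)=A_\infty,
\]
which contradicts \eqref{area}. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Nondegeneracy}
Consider a nonzero variation. At each marked gate take its representative tangent to the surface of gates. This is $\phi-\lambda u'$ with $\lambda=(\frac12\phi'''-b\phi')/(wg)$, and it gives a nonzero vector $(\delta p,\delta u)$. Put $\zeta_j=(\delta p,w\,\delta u)$ and $Q_j=w\,\delta p\,\delta u$.

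By Lemma \ref{Lmon}, $\zeta_{j+1}=\pm M\zeta_j$, where $M=(M_{il})$ depends on $j$, has positive entries and satisfies $|\det M|=1$. In particular $M_{11}M_{22}+M_{12}M_{21}>1$. So if $Q_j\ge0$, then
\begin{equation}\label{Q}
Q_{j+1}\ge Q_j+M_{11}M_{21}\zeta_{j,1}^2+M_{12}M_{22}\zeta_{j,2}^2>Q_j .
\end{equation}
When $\Phi_j=T_*$, the compactness of $K$ improves this to $Q_{j+1}\ge(1+c_0)Q_j$, with a fixed $c_0>0$.

Suppose that $\phi$ is bounded. After a reflection we may assume $Q_0\ge0$. If there are infinitely many passages to the right, then $Q_j\to\infty$. This is impossible, because $\zeta_j$ is bounded at the gates with $z_j\in K$.

If there is a last hump, then $\phi$ and its derivatives tend to zero at $+\infty$, since the equilibria $\pm1$ are hyperbolic. At the gates of that hump, which we may take positive, $g/p=-\psi'/\psi\to\sqrt{1+b}$. Hence $\zeta_j\to0$, which contradicts \eqref{Q}. This proves the first assertion of (i).

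For a periodic solution, the derivative of the return map is, up to sign, a positive matrix with determinant $\pm1$. It is hyperbolic by Perron's theorem.

For a kink or pulse, every solution of the linearized equation which decays at one end satisfies \eqref{dH}, because the left-hand side of \eqref{dH} is constant. So $\ker L$ is spanned by $u'$.

\subsection{The Morse index}
Let $u$ be a kink or pulse. The solutions of the linearized equation which decay at $-\infty$ are spanned by $u'$ and one more function $\phi$. Let $N=p\phi'-v\phi$.

We use the classical count of conjugate points. Consider the min-max values of the quadratic form of $L$ on $H^2_0(-\infty,x)$. They are continuous in $x$, and strictly decreasing while below the essential spectrum, which is positive. They are positive for $x$ near $-\infty$, and they tend to the min-max values of $L$ as $x\to+\infty$. So the index of $L$ is the sum over $x\in\R$ of the dimension of
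\[
\{f\in\operatorname{span}(u',\phi):f(x)=f'(x)=0\}.
\]
This space is nontrivial exactly when $N(x)=0$.

As above, $Q_j\to0$ as $j\to-\infty$. The reflected form of \eqref{Q} then shows that $Q_j>0$ for every $j$. By the proof of Lemma \ref{Lmon}, $EN'>0$ in every core and $\delta X\,\delta Y>0$ outside the cores.

Consider a positive hump. Let $[y_0,y_1]$ be the interval between the two adjacent cores; it is a half-line if the hump is unbounded. We may assume that $\delta X>0$ on it. Choose a point $y$ in the incoming core and a point $y'$ in the outgoing core, each close to the right end of its core. For an unbounded hump one of them is $\pm\infty$. We show that $N$ has as many zeros between $y$ and $y'$ as $\psi$ has in the hump.

First we find the sign of $N$ at certain points. Near the right end of a core $\mu<0$, so $N=E-\mu N'$ has the sign of $E$. Just outside $[y_0,y_1]$, by \eqref{match}, $E$ has the sign of $p\alpha$, which is that of $\psi$. Thus $N(y)$ and $N(y')$ have the signs of $\psi$ at the left and right ends of the hump. On $[y_0,y_1]$ we have
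\[
N=X\sin^2\theta\,\delta X-\frac v{2u}\big(\sin\theta\,\delta Y-\cos\theta\,\delta X\big).
\]
At a zero of $v\chi$ this has the sign of $X$, that is, of $\psi$. If $\psi$ also vanishes at such a point, then $\chi=0$, and $N'=t\cos\theta\,\delta X/u$ has the sign of $\psi'$. In that case $N$ has the sign of $\psi$ on both sides.

Next we bound the number of zeros between these points. Near $[y_0,y_1]$, \eqref{ag} gives $N=p\alpha-v\phi$ and $N'=2n\alpha+2(wp-t)\phi$. Hence
\[
vN'+2(wp-t)N=2(n^2+wp^2)\,\alpha .
\]
So on any interval where $v\chi\neq0$, the product of $N$ with a positive integrating factor is strictly monotone, in the direction given by the sign of $v\chi$. In the outgoing core $N$ is strictly monotone as well. The direction is the same as at $y_1$, because $v$ and $p$ are both negative just after $y_1$.

Cut $[y,y']$ at the zeros of $v\chi$ in $[y_0,y_1]$. Inside each piece $N$ vanishes at most once, and it changes sign if it does. The asserted equality of the numbers of zeros follows. Each zero of $N$ contributes exactly one to the index. Indeed, dimension two would require $p=v=0$ and $N'=0$, whereas $N'\neq0$ when $\psi=\chi=0$.

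Finally, $\psi$ has at most one zero in a positive hump, and none if the hump is unbounded. In a bounded hump $p=\psi\chi$ has opposite signs at the two ends, so $\psi$ vanishes exactly when the letter is even. Negative humps are treated by symmetry. Summing over the humps proves (ii). \qed

\subsection{Kinks and pulses: proof of Corollary \ref{C1}}
Existence and uniqueness are contained in Theorem \ref{T1}. Transversality is equivalent to $\ker L=\operatorname{span}(u')$. By the implicit function theorem the solution continues smoothly in $\beta$. Its word does not change, because the zeros of $u$, $\psi$ and $\chi$ are simple. Reflection reverses the word, so the statement on symmetry follows from uniqueness. \qed

\subsection{Local minimizers: proof of Corollary \ref{C2}}
If some letter is even, $L$ has a negative eigenvalue. Otherwise $L$ is coercive on the orthogonal complement of $u'$. Since $\mathcal I$ is invariant under translations, $u$ is then a local minimizer.

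In a positive hump with odd letter $\nu$ we may take $\psi>0$. The critical points of $u$ are then the $\nu$ zeros of $\chi$. At these points $g=\psi\chi'$ alternates in sign, and it is negative at the first and the last. So $u$ crosses $1$ exactly $\nu+1$ times, and Corollary \ref{C1} concludes the proof. \qed

\subsection*{Open problem}
The factorization \eqref{fac} also holds for $\beta<0$, but our estimates use $b\ge0$. Theorem \ref{T2} fails for some negative $\beta$, since a fold of zero energy periodic orbits occurs at $\beta\approx-2.03$ \cite{CW}. We do not know the largest $\beta<0$ at which a bounded zero energy solution is degenerate.

\begin{thebibliography}{99}
\bibitem{vdB} J.~B. van den Berg, \emph{The phase-plane picture for a class of fourth-order conservative differential equations}, J. Differential Equations 161 (2000), 110--153.
\bibitem{BL} J.~B. van den Berg and J.-P. Lessard, \emph{Chaotic braided solutions via rigorous numerics: chaos in the Swift--Hohenberg equation}, SIAM J. Appl. Dyn. Syst. 7 (2008), 988--1031.
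\bibitem{BH} D. Bonheure and F. Hamel, \emph{One-dimensional symmetry and Liouville type results for the fourth order Allen--Cahn equation in $\R^N$}, arXiv:1508.00333.
\bibitem{CS} D. Cassani and D. Schiera, \emph{Uniqueness results for higher order elliptic equations and systems}, arXiv:1906.01294.
\bibitem{CW} J. Czw\'orn\'og and D. Wilczak, \emph{Continuation and bifurcations of periodic orbits and symbolic dynamics in the Swift--Hohenberg equation}, arXiv:2409.03036.
\bibitem{Dal} R. Dalmasso, \emph{Uniqueness theorems for some fourth-order elliptic equations}, Proc. Amer. Math. Soc. 123 (1995), 1177--1183.
\bibitem{DS} G.~T. Dee and W. van Saarloos, \emph{Bistable systems with propagating fronts leading to pattern formation}, Phys. Rev. Lett. 60 (1988), 2641--2644.
\bibitem{Dev} R.~L. Devaney, \emph{Homoclinic orbits in Hamiltonian systems}, J. Differential Equations 21 (1976), 431--438.
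\bibitem{KKBV} W.~D. Kalies, J. Kwapisz, J.~B. van den Berg and R.~C.~A.~M. VanderVorst, \emph{Homotopy classes for stable periodic and chaotic patterns in fourth-order Hamiltonian systems}, Comm. Math. Phys. 214 (2000), 573--592.
\bibitem{KKV} W.~D. Kalies, J. Kwapisz and R.~C.~A.~M. VanderVorst, \emph{Homotopy classes for stable connections between Hamiltonian saddle-focus equilibria}, Comm. Math. Phys. 193 (1998), 337--371.
\bibitem{KV} W.~D. Kalies and R.~C.~A.~M. VanderVorst, \emph{Multitransition homoclinic and heteroclinic solutions of the extended Fisher--Kolmogorov equation}, J. Differential Equations 131 (1996), 209--228.
\bibitem{Mo} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.
\bibitem{PZ} D. Papini and F. Zanolin, \emph{On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations}, Adv. Nonlinear Stud. 4 (2004), 71--91.
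\bibitem{PT1} L.~A. Peletier and W.~C. Troy, \emph{A topological shooting method and the existence of kinks of the extended Fisher--Kolmogorov equation}, Topol. Methods Nonlinear Anal. 6 (1995), 331--355.
\bibitem{PT2} L.~A. Peletier and W.~C. Troy, \emph{Chaotic spatial patterns described by the extended Fisher--Kolmogorov equation}, J. Differential Equations 129 (1996), 458--508.
\bibitem{PT3} L.~A. Peletier and W.~C. Troy, \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}, Birkh\"auser, 2001.
\bibitem{PTV} L.~A. Peletier, W.~C. Troy and R.~C.~A.~M. VanderVorst, \emph{Stationary solutions of a fourth-order nonlinear diffusion equation}, Differential Equations 31 (1995), 301--314.
\bibitem{Sa} B. Sandstede, \emph{Stability of multiple-pulse solutions}, Trans. Amer. Math. Soc. 350 (1998), 429--472.
\bibitem{Sm} P. Smyrnelis, \emph{Double layered solutions to the extended Fisher--Kolmogorov P.D.E.}, arXiv:2005.13427.
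\bibitem{Wo} M. Wojtkowski, \emph{Invariant families of cones and Lyapunov exponents}, Ergodic Theory Dynam. Systems 5 (1985), 145--161.
\end{thebibliography}

\end{document}
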